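\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\W}{\mathbf W}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}

\title[Global solutions to quasilinear parabolic equations with a potential]{Necessary and sufficient conditions for global solutions to quasilinear parabolic equations with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the potentials $V=V(x)\ge0$ and the initial data for which the equation $\partial_tu-\Delta_pu=Vu^q$, or the corresponding inequality, has a nonnegative global solution. The setting is $\R^N$ or, more generally, a complete weighted manifold with volume doubling and a Poincar\'e inequality. The diffusion may be degenerate, linear, or singular in the supercritical range, and the potential and the datum are only locally integrable. Two explicit conditions on balls are necessary, and the same conditions with a smaller constant are sufficient. This yields a necessary and sufficient form of the Fujita alternative for every potential. The necessary conditions are local and hold in any domain.
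\end{abstract}

\maketitle

\section{Introduction}

We ask for which $V$ and $u_0$ the problem
\begin{equation}\label{ineq}
\begin{cases}
\partial_tu-\Delta_pu\ge Vu^q&\text{in }\Omega\times(0,+\infty),\\
u=u_0&\text{in }\Omega\times\{0\}
\end{cases}
\end{equation}
has a nonnegative solution. Here $\Omega$ is an open subset of a complete weighted Riemannian manifold $(M,\mu)$, $\Delta_p$ is the $p$-Laplacian, $q>\max\{1,p-1\}$, and $V=V(x)$ and $u_0$ are nonnegative and locally integrable. We also consider the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-\Delta_pu=Vu^q&\text{in }M\times(0,+\infty),\\
u=u_0&\text{in }M\times\{0\}.
\end{cases}
\end{equation}

For $M=\R^N$, $V\equiv1$ and $p>\frac{2N}{N+1}$, nontrivial global solutions exist exactly when $q>p-1+p/N$; see \cite{Fu,Ga,MP}. Potentials of power type were treated for $p=2$ in \cite{Pi} and, on manifolds, in \cite{Zh}. For general $p$, Mastrolia, Monticelli and Punzo \cite{MaMoPu} proved nonexistence on complete manifolds under upper bounds for integrals of negative powers of $V$. Meglioli, Monticelli and Punzo \cite{MeMoPu} adapted this method to bounded domains. They found the threshold $\operatorname{dist}(x,\partial\Omega)^{-q-1}$ for $V$, and showed that it is sharp for $p=2$ in smooth domains. Recently Qin and Sun \cite{QS} proved that, for $V\equiv1$, there is no nontrivial solution on a complete manifold if
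\begin{equation}\label{QS}
\int^{\infty}\frac{r^{p-1}}{\mu(B(o,r))^{q-p+1}}\,dr=+\infty .
\end{equation}
For $p=2$, converse statements are known under heat kernel bounds; see \cite{Xu,GSXX,GHHS,MePu}. For $p\ne2$, global solutions were constructed in \cite{GMP} under Sobolev or Poincar\'e type inequalities.

Apart from special families of potentials, these results leave a gap between nonexistence and existence. In the elliptic theory there are necessary and sufficient conditions, due to Kalton and Verbitsky \cite{KV}, Phuc and Verbitsky \cite{PV} and, on manifolds, Grigor'yan, Sun and Verbitsky \cite{GSV}. For the semilinear heat equation, Baras and Pierre \cite{BP} gave a criterion by duality, which depends on the linearity of the operator. For nonlinear diffusion, necessary conditions and sufficient conditions on the data have been obtained separately; see \cite{BN} and, for the porous medium equation, \cite{IMS}.

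\medskip

In this paper we close the gap for all time-independent potentials, on every manifold with volume doubling and a Poincar\'e inequality. We attach to the pair $(V,u_0)$ an explicit number $\KK(V,u_0)$, computed from averages over balls. If \eqref{ineq} has a solution in $M$, then $\KK\le C$ (Theorem \ref{T1}). If $\KK\le c$, then \eqref{eq} has a solution (Theorem \ref{T2}). The constants depend only on the exponents and on the constants in the two geometric assumptions. From this we deduce which potentials admit a nontrivial global solution (Theorem \ref{T3}). In particular, on these manifolds condition \eqref{QS} is also necessary for nonexistence when $V\equiv1$. To our knowledge, no characterization for arbitrary potentials was known for $p\neq2$, even in $\R^N$.

The proof of necessity does not use the test functions of \cite{MP,MaMoPu,MeMoPu}. We assign to each dyadic cube its own height and its own time, both read off from the solution. The mass produced by the source at these times satisfies a superlinear inequality on the tree of cubes, and convexity turns this into a Carleson condition on $(V,u_0)$. The convexity step is related to the arguments of \cite{BC,NTV} and to the summation of negative powers of the mass in \cite{QS}. For existence we use a majorant built from a truncated maximal function of $u_0$. Both parts rest on three local estimates whose Euclidean versions are known. We prove them in full, since we need them on manifolds and for the whole range of $p$.

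We do not treat time-dependent potentials, except for what follows by monotonicity in $V$. In domains with boundary we prove only the necessity of our conditions.

Section \ref{S2} contains the statements, and Section \ref{S3} the definition of solution and the local estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{Statements of the main results}\label{S2}

Let $M$ be a complete, connected, noncompact Riemannian manifold. Let $d\mu=a\,d\mathrm{vol}$ with $a$ smooth and positive, and $\Delta_pu=a^{-1}\operatorname{div}(a|\nabla u|^{p-2}\nabla u)$. Integrals in space are taken with respect to $\mu$, and $\av{f}{x,r}$ is the mean of $f$ on the open ball $B(x,r)$. We assume throughout that there are $n\ge1$ and $C_0\geq1$ such that
\begin{align}
\mu(B(x,R))&\le C_0(R/r)^n\mu(B(x,r)),\tag{VD}\\
\int_{B(x,r)}|f-\av{f}{x,r}|^p&\le C_0r^p\int_{B(x,r)}|\nabla f|^p\tag{PI}
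\end{align}
for all $x\in M$, $0<r\le R$ and smooth $f$, and that
\begin{equation}\label{range}
p>\frac{2n}{n+1},\qquad q>\max\{1,p-1\}.
\end{equation}
Conditions (VD) and (PI) hold with $n=\dim M$ in $\R^N$, when the Ricci curvature is nonnegative and $a\equiv1$, and for metrics uniformly equivalent to these; see \cite{SC,HK}. Unless otherwise stated, constants depend only on $n,p,q,C_0$. We write $X\approx Y$ for $cY\le X\le CY$, and set
\[
\beta:=q-p+1,\qquad \W^rV(x):=\int_0^r\big(\rho^p\av{V}{x,\rho}\big)^{\frac1{p-1}}\frac{d\rho}{\rho}.
\]
Thus $\W^rV$ is the truncated Wolff potential of $V$. Given $\KK\ge0$, we consider two conditions on a ball $B(x,r)$:
\begin{gather}
\av{u_0}{x,r}^{\beta}\,\big(\W^rV(x)\big)^{p-1}\le\KK,\tag{HP1}\\
\int_{B(x,r)}V(y)\Big(\int_0^r\av{u_0}{y,\rho}^{1+\beta}\,\rho^{p-1}d\rho\Big)d\mu(y)\le\KK\int_{B(x,3r)}u_0 .\tag{HP2}
\end{gather}
In (HP1) we agree that $0\cdot\infty=0$. Let $\KK(V,u_0)\in[0,+\infty]$ be the least $\KK$ for which both hold on all balls of $M$.

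\begin{theorem}\label{T1}
There exist $C,L>0$ with the following property. Let $\Omega\subset M$ be open, and let $V,u_0\in L^1_{loc}(\Omega)$ be nonnegative. If problem \eqref{ineq} has a weak solution, then \emph{(HP1)} and \emph{(HP2)} hold with $\KK=C$ whenever $B(x,Lr)\subset\Omega$. In particular, $\KK(V,u_0)\le C$ if $\Omega=M$.
\end{theorem}

\begin{theorem}\label{T2}
There exists $c>0$ with the following property. Let $V,u_0\in L^1_{loc}(M)$ be nonnegative, with $V\not\equiv0$. If $\KK(V,u_0)\le c$, then problem \eqref{eq} has a weak solution, which is locally bounded in $M\times(0,+\infty)$.
\end{theorem}

Since $\KK(V,\eps u_0)=\eps^\beta\KK(V,u_0)$, the two theorems give the following.

\begin{corollary}\label{C1}
Let $V\not\equiv0$. Problem \eqref{eq}, or problem \eqref{ineq} with $\Omega=M$, is solvable with datum $\eps u_0$ for some $\eps>0$ if and only if $\KK(V,u_0)<+\infty$. For either problem, the supremum of such $\eps$ is comparable to $\KK(V,u_0)^{-1/\beta}$.
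\end{corollary}

\subsection{The Fujita alternative for an arbitrary potential}
Fix $o\in M$, and write $|x|=d(o,x)$ and $v(r)=\mu(B(o,r))$.

\begin{theorem}\label{T3}
Let $0\le V\in L^1_{loc}(M)$, $V\not\equiv0$. The following are equivalent.
\begin{itemize}
\item[(a)] For some $u_0\ge0$, problem \eqref{ineq} with $\Omega=M$ has a weak solution $u\not\equiv0$.
\item[(b)] For every bounded, compactly supported $u_0\ge0$, problem \eqref{eq} with datum $\eps u_0$ has a weak solution for all small $\eps>0$.
\item[(c)] The potential satisfies
\begin{gather}
\int_1^\infty\frac{r^{p-1}\av{V}{o,r}}{v(r)^{q-p+1}}\,dr<+\infty,\label{F1}\\
\sup_{r\ge1}\ \sup_{x\in B(o,r)}\frac{\big(\W^rV(x)\big)^{p-1}}{v(r)^{q-p+1}}<+\infty.\label{F2}
\end{gather}
\end{itemize}
\end{theorem}

\begin{corollary}\label{C2}
Suppose in addition that $V(x)\le C\av{V}{o,2+2|x|}$ a.e., for some $C>0$. Then nontrivial global solutions exist if and only if \eqref{F1} holds. In particular, for $V\equiv1$ they exist if and only if the integral in \eqref{QS} converges.
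\end{corollary}

\begin{remark}\rm
(i) In $\R^N$, condition \eqref{F1} says that
\[
N(q-p+2)>p\qquad\text{and}\qquad\int_{\R^N}\frac{V(x)\,dx}{(1+|x|)^{N(q-p+2)-p}}<+\infty.
\]
No lower bound on $V$ is involved, so $V$ may vanish on large sets. Condition \eqref{F2} cannot be dropped: for $p<N$, the potential $|x|^{-p}\mathbf 1_{\{|x|<1\}}$ satisfies \eqref{F1} but not \eqref{F2}.

(ii) Let $\Omega\subsetneq\R^N$ be any domain and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Suppose that $u_0\ge cd^\alpha$ and $V\ge cd^{-\sigma}$ near one boundary point. By Theorem \ref{T1} with $r=d(x)/L$, problem \eqref{ineq} has no solution if $\sigma>p+\alpha\beta$. For $\alpha=1$ this is the threshold $q+1$ of \cite{MeMoPu}.
\end{remark}

\section{Preliminaries}\label{S3}

Let $\LL u=\partial_tu-\Delta_pu$. For an open set $U\subset M$, an interval $I$ and $f\in L^1_{loc}$, we write $\LL u\ge f$ in $U\times I$ if $u\in L^p_{loc}(I;W^{1,p}_{loc}(U))$ and the inequality holds in the sense of distributions. The meaning of $\LL u\le f$ is similar. Local conditions in time refer to the interior of $I$. We say that $u$ has \emph{datum at least $u_0$} if
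\[
\operatorname*{ess\,liminf}_{t\to0^+}\int u(t)\zeta\ge\int u_0\zeta\qquad\text{for all }0\le\zeta\in C_c^\infty(U).
\]

\begin{definition}\rm
A \emph{weak solution} of \eqref{ineq} is a function $u\ge0$ with $Vu^q\in L^1_{loc}(\Omega\times(0,+\infty))$, $\LL u\ge Vu^q$ in $\Omega\times(0,+\infty)$, and datum at least $u_0$. It is a weak solution of \eqref{eq} if moreover $\Omega=M$, $\LL u=Vu^q$, and $u(t)\to u_0$ in $L^1_{loc}(M)$ as $t\to0^+$.
\end{definition}

The weak solutions of \cite{MeMoPu} are solutions of \eqref{ineq} in this sense. We shall use the following standard facts.

\smallskip\noindent\emph{Sobolev inequality.} By \eqref{range}, $p+n(p-2)>0$. Increasing $n$, we may assume that $n>p$ while keeping this inequality. Then (VD) and (PI) imply \cite{HK} that, on every ball $B$ of radius $r$,
\begin{equation}\label{sob}
\Big(\fint_B|g|^{\frac{np}{n-p}}\Big)^{\frac{n-p}n}\le C\fint_B\big(r^p|\nabla g|^p+|g|^p\big).
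\end{equation}

\noindent\emph{Scaling.} Set
\[
\tau(r,\lambda):=r^p\lambda^{2-p}.
\]
Divide distances by $r$, $u$ by $\lambda$, time by $\tau(r,\lambda)$, and $\mu$ by any constant. This preserves (VD), (PI) and $\LL$. It replaces a source $f$ by $r^p\lambda^{1-p}f$, and $V$ by $r^p\lambda^\beta V$. To \emph{normalize} a ball $B$ and a height $\lambda$ means to rescale so that $\lambda$, the radius of $B$ and $\mu(B)$ all equal $1$.

\smallskip\noindent\emph{Testing.} Let $\LL u\ge f$, let $\theta\ge0$ be bounded, Lipschitz and piecewise $C^1$, let $\Theta'=\theta$, and let $\zeta=\zeta(x)\ge0$ be Lipschitz with compact support. Steklov averaging gives, for a.e.\ $t_1<t_2$,
\begin{equation}\label{test}
\Big[\int\Theta(u)\zeta\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int|\nabla u|^{p-2}\nabla u\cdot\nabla(\theta(u)\zeta)\ge\int_{t_1}^{t_2}\!\!\int f\theta(u)\zeta .
\end{equation}
The inequality is reversed if $\LL u\le f$. If $\LL w\le f$ and $f\ge0$, then $\LL(w-l)_+\le f$ for every constant $l$. If also $w\geq0$ and $B$ has radius $r$, then \eqref{test} with $\theta\equiv1$ gives
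\begin{equation}\label{mass}
\int_{\frac12B}w(t_2)\le\int_{\frac34B}w(t_1)+\int_{t_1}^{t_2}\!\!\int_{\frac34B}\Big(\frac4r|\nabla w|^{p-1}+f\Big).
\end{equation}

\noindent\emph{The Dirichlet problem.} Given a ball $B$ and bounded $h_0,g\ge0$, there is a unique solution $h\in C([t_0,\infty);L^2(B))\cap L^p_{loc}([t_0,\infty);W_0^{1,p}(B))$ of $\LL h=g$, $h(t_0)=h_0$; see \cite{Li}. It is nonnegative, bounded for bounded times, and $\int h(t)\le\int h_0+\int_{t_0}^t\int g$. Extended by zero, it satisfies $\LL h\le g\mathbf 1_B$ in $M\times(t_0,\infty)$. Suppose that $0\le u\in L^p(t_0,t_1;W^{1,p}(B))$ and $\LL u\ge g$. Then $h\le u$ in $B\times(t_0,t_1)$, provided that $h_0=0$, or that $h_0\le u(t_0)$ and $t_0$ is a right Lebesgue point of $t\mapsto u(t)\in L^1(B)$. This follows by testing with $\min\{(h-u)_+,1\}$.

\medskip
The first lemma is in the spirit of \cite{BG,DH}. We write $|G|$ for the space-time measure of a set $G$.

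\begin{lemma}\label{L1}
There exists $\eta\in(0,1)$ with the following property. Let $A\ge1$, let $B$ be a ball with radius and measure in $[1/A,A]$, and let $I$ be a compact interval with $|I|\le A$. Suppose that $0\le w\in C(I;L^1(B))$ and $\LL w\le f$ in $B\times I$, where $f\ge0$, $\sup_I\int_Bw\le A$ and $\iint_{B\times I}f\le A$. Then, for every measurable $G\subset\frac34B\times I$,
\[
\iint_G\big(w+|\nabla w|^{p-1}\big)\le C_A|G|^\eta .
\]
\end{lemma}

\begin{proof}
Constants may depend on $A$. Since $p-1+p/n>1$, we can fix $\alpha\in(0,p-1)$ so small that
\[
\sigma:=p-1-\alpha+p/n>\max\{1,(1+\alpha)(p-1)\}.
\]
Let $z=1+w$ and, for $\frac34\le\rho\le\frac78$, let $X(\rho)=1+\iint_{\rho B\times I}z^{-1-\alpha}|\nabla z|^p$. By shrinking $I$ slightly, we may assume that $X$ is finite. Testing with $\theta(w)=1-z^{-\alpha}$, for which $0\le\Theta(w)\le w$, gives
\begin{equation}\label{e1}
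X(\rho)\le C+\frac{C}{\rho'-\rho}\iint_{\rho'B\times I}|\nabla z|^{p-1}\qquad(\rho<\rho').
\end{equation}
Apply H\"older's inequality and \eqref{sob} to $g=z^{(p-1-\alpha)/p}$. For a.e.\ $t$,
\[
\int_{\rho B}z^\sigma\le\Big(\int_{\rho B}g^{\frac{np}{n-p}}\Big)^{\frac{n-p}n}\Big(\int_{\rho B}z\Big)^{\frac pn}\le C\int_{\rho B}\big(z^{-1-\alpha}|\nabla z|^p+z^{p-1-\alpha}\big).
\]
The last term is absorbed by Young's inequality, so $\iint_{\rho B\times I}z^\sigma\le CX(\rho)$. For $0<s<p$,
\begin{equation}\label{e2}
\iint_{\rho B\times I}|\nabla z|^s\le X(\rho)^{\frac sp}\Big(\iint_{\rho B\times I}z^{\frac{(1+\alpha)s}{p-s}}\Big)^{1-\frac sp}.
\end{equation}
For $s=p-1$ the last power of $z$ is less than $\sigma$, so the right-hand side is at most $CX(\rho)^{\vartheta}$ with $\vartheta<1$. Hence $X(\rho)\le C(\rho'-\rho)^{-1}X(\rho')^\vartheta$ by \eqref{e1}. Iterating along $\rho_j=\frac78-2^{-j-3}$ gives $X(\frac34)\le C$. So $w$ is bounded in $L^\sigma(\frac34B\times I)$ and, by \eqref{e2}, $\nabla w$ is bounded in $L^s(\frac34B\times I)$ for some $s>p-1$. H\"older's inequality concludes the proof.
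\end{proof}

The next lemma is a form of the Kilpel\"ainen--Mal\'y estimate \cite{KM}. In $\R^N$, parabolic estimates of this kind were proved in \cite{LSS,LS}.

\begin{lemma}\label{L2}
There exist $c_*,C_*>0$ with the following property. Let $B=B(x,r)$ and $I=[t-\tau(r,\lambda),t]$. Let $0\le w\in C(I;L^1(B))$ satisfy $\LL w\le f$ in $B\times I$, where $0\le f\in L^1_{loc}(M)$ does not depend on time. If
\[
\sup_I\fint_Bw\le\lambda\qquad\text{and}\qquad\W^{2r}f(x)\le c_*\lambda,
\]
and $x$ is a Lebesgue point of $w(t)$, then $w(x,t)\le C_*\lambda$.
\end{lemma}

\begin{proof}
Normalize $B$ and $\lambda$. A small $\eps$ and a large $K$ will be fixed below. Let $r_j=4^{-j}$, $B_j=B(x,r_j)$ and $\omega_j=(r_j^p\av{f}{x,r_j})^{1/(p-1)}$ for $j\ge0$. We choose $c_*$ so that $\sum\omega_j\le C\W^2f(x)\le\eps$. Put
\[
\delta_j=\max\Big\{2^{-j},\ \eps^{-1}\sup_i2^{-|i-j|}\omega_i\Big\},\qquad l_j=K\sum_{i<j}\delta_i,\qquad I_j=[t-\tau(r_j,\delta_j),t].
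\]
Then $\delta_0=1$, $\frac12\le\delta_{j+1}/\delta_j\le2$, $\omega_j\le\eps\delta_j$ and $\sum\delta_j\le5$. Also $|I_{j+1}|\le4^{-p}2^{|p-2|}|I_j|\le\frac12|I_j|$. We claim that $w_j=(w-l_j)_+$ satisfies
\begin{equation}\label{e3}
\sup_{I_j}\fint_{B_j}w_j\le\delta_j .
\end{equation}
This is true for $j=0$. Assume it for $j$, and normalize $B_j$ and $\delta_j$, so that $I_j=[-1,0]$ and $\int_{B_j}f\le\eps^{p-1}$. The set $\{w_j>K\}$ has measure at most $1/K$ in $B_j\times I_j$, and $w_{j+1}=(w_j-K)_+$. Lemma \ref{L1}, applied to $w_j$, gives
\[
\iint_{\frac34B_j\times I_j}\big(w_{j+1}+|\nabla w_{j+1}|^{p-1}\big)\le CK^{-\eta}.
\]
Choose $t_1\in(-1,-\frac12)$ with $\int_{\frac34B_j}w_{j+1}(t_1)\le CK^{-\eta}$. By \eqref{mass} and (VD),
\[
\sup_{[-1/2,0]}\fint_{B_{j+1}}w_{j+1}\le C(K^{-\eta}+\eps^{p-1})\le\tfrac12
\]
for suitable $K$ and $\eps$. This proves \eqref{e3} for $j+1$. Therefore $\fint_{B_j}w(t)\le5K+5$ for all $j$.
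\end{proof}

The last lemma is a weak Harnack inequality; compare \cite{Ku,DGV} and, for $p\ge2$ on manifolds, \cite{ACCN}. Step 2 uses the exponential change of time of \cite{DGV} and the monotonicity of \cite{BeCr}.

\begin{lemma}\label{L3}
There exist $a_0,a_1,a_2>0$ and $c_1\in(0,1)$ with the following property. Let $B=B(x,r)$, $\lambda>0$ and $\tau=\tau(r,\lambda)$. Let $0\le u\in L^p_{loc}((0,\infty);W^{1,p}(16B))$ satisfy $\LL u\ge f\ge0$, with datum at least $u_0\ge0$. If
\[
\int_Bu_0+\int_0^{a_0\tau}\!\!\int_Bf\ge\lambda\,\mu(B),
\]
then $u\ge c_1\lambda$ a.e.\ in $2B\times I$, for some interval $I\subset(a_0\tau,a_2\tau)$ with $|I|\ge a_1\tau$.
\end{lemma}

\begin{proof}
Normalize $B$ and $\lambda$, and write $B_\rho=\rho B$.

\emph{Step 1. A large set of positivity.} Let $a_0<1/4$. Choose a Lebesgue time $t'\in(0,a_0)$ with $\int_Bu(t')+\int_{t'}^{a_0}\int_Bf>3/4$. Take bounded nonnegative $h_0\le u(t')\mathbf 1_B$ and $g\le f\mathbf 1_{B\times(t',a_0)}$ with $\int h_0+\iint g=1/2$. Let $h$ solve the Dirichlet problem in $B_{16}$ with these data, starting at $t'$. Then $h\le u$ and $\int h(t)\le1/2$, and it suffices to bound $h$ from below.

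Test the equation with a cutoff equal to $1$ on $B_1$ and supported in $\overline{B_2}$. By Lemma \ref{L1} on $B_4\times[t',1]$,
\[
\int_{B_2}h(t)\ge\tfrac12-Ca_0^\eta\ge\tfrac14\qquad(a_0\le t\le4a_0),
\]
where the last inequality fixes $a_0$. For $y\in B_2$ and $\rho\le1$ we have $\av{h(t)}{y,\rho}\le C\rho^{-n}$, and $\tau(\rho,C\rho^{-n})\to0$ as $\rho\to0$. Fix $\rho$ so that this time is at most $a_0$. Lemma \ref{L2}, with no source, gives $h\le C$ in $B_2\times[2a_0,4a_0]$. Hence, for some $c>0$,
\begin{equation}\label{e4}
\mu\big(B_2\cap\{h(t)\ge c\}\big)\ge c\qquad(2a_0\le t\le4a_0).
\end{equation}

\emph{Step 2. Keeping the set for a long enough time.} Let $\delta>0$ be small. If $p\le2$, put $w=h$ and $J=(2a_0,3a_0)$. If $p>2$, put
\[
w(\cdot,s)=e^{\frac s{p-2}}h(\cdot,a_0+e^s),\qquad J=(\log a_0,\ \log a_0+a_0\delta^{2-p}).
\]
In this case $\LL w=w/(p-2)\ge0$. Moreover $w$ is nondecreasing in $s$, because $Ah(\cdot,a_0+A^{p-2}t)\ge h(\cdot,a_0+t)$ for $A\ge1$ by comparison. In both cases $\LL w\ge0$ in $B_{16}\times J$ and $|J|=a_0\max\{1,\delta^{2-p}\}$. Also, $w$ satisfies \eqref{e4} at all times in $J$, with some $c\in(0,1)$ independent of $\delta$.

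\emph{Step 3. The set $\{w<\delta\}$ is small.} The function $\bar w=\min\{w,1\}$ satisfies $\LL\bar w\ge0$. Test with $(\bar w+\delta)^{1-p}\zeta^p$, where $\zeta$ is a cutoff between $B_8$ and $B_{16}$. Young's inequality gives
\[
\iint_{B_8\times J}|\nabla\log(\bar w+\delta)|^p\le C|J|+C\int_0^1(s+\delta)^{1-p}ds\le C|J|\log\frac1\delta .
\]
On each time slice, (PI) and \eqref{e4} give
\[
\mu(B_8\cap\{w<\delta\})\,\Big(\log\frac c{2\delta}\Big)^p\le C\int_{B_8}|\nabla\log(\bar w+\delta)|^p.
\]
Thus $\{w<\delta\}$ occupies at most a fraction $\eps=C(\log\frac1\delta)^{1-p}$ of $B_8\times J$. Doubling $C$, the same is true in $B_8\times J'$, for some interval $J'\subset J$ of length $a_0\delta^{2-p}$.

\emph{Step 4. The pointwise bound.} Rescale time so that $J'$ becomes $(0,a_0)$, and let $z=(1-w/\delta)_+$. Then $0\le z\le1$, $\LL z\le0$ and $|\{z>0\}|\le C\eps$ in $B_8\times(0,a_0)$. By Lemma \ref{L1} and \eqref{mass}, started at a suitable time in $(0,a_0/4)$,
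\[
\int_{B_4}z(t)\le C\eps^\eta\qquad(a_0/4\le t\le a_0).
\]
Let $\lambda'=1/(2C_*)$, and fix $\rho\le1$ with $\tau(\rho,\lambda')\le a_0/4$. Now fix $\delta$ so small that $\av{z(t)}{y,\rho}\le\lambda'$ for $y\in B_2$ and $a_0/4\le t\le a_0$. By Lemma \ref{L2}, $z\le1/2$ in $B_2\times(a_0/2,a_0)$. So $w\ge\delta/2$ in $B_2$ during the second half of $J'$. Returning to $h$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

In this section $u$ is a weak solution of \eqref{ineq}. We first show that a lower bound for $u$ on one cylinder limits the size of $V$.

\begin{lemma}\label{L4}
Let $b>0$ and $\overline{B(x,2r)}\subset\Omega$. Suppose that $u\ge\lambda>0$ in $B(x,2r)\times I$, where $I\Subset(0,\infty)$ is an interval with $|I|\ge b\,\tau(r,\lambda)$. Then
\begin{align}
\lambda^\beta r^p\av{V}{x,r}&\le C_b,\label{one}\\
\lambda^\beta\big(\W^rV(x)\big)^{p-1}&\le C_b.\label{all}
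\end{align}
\end{lemma}

\begin{proof}
Normalize $B(x,r)$ and $\lambda$. Constants may depend on $b$. Use \eqref{test} with $\theta(u)=\max\{u,1\}^{-q}$ and the $p$-th power of a cutoff $\zeta$ between $B(x,1)$ and $B(x,2)$. As $u\ge1$ and $q>1$, we may take $\Theta(u)=-u^{1-q}/(q-1)$, and
\[
\iint\big(V+qu^{-q-1}|\nabla u|^p\big)\zeta^p\le C+p\iint u^{-q}|\nabla u|^{p-1}\zeta^{p-1}|\nabla\zeta| .
\]
By Young's inequality, $|I|\int V\zeta^p\le C+C\iint u^{-\beta}|\nabla\zeta|^p\le C+C|I|$. This proves \eqref{one}.

For \eqref{all}, let $r_j=16^{-j}$ and $\omega_j=(r_j^p\av{V}{x,r_j})^{1/(p-1)}$. It suffices to show that $\sum_{j\ge0}\omega_j\le C$. Write $I=(t_1,t_2)$, and fix $j_0$ with $a_2\sum_{j\ge j_0}2^{-j}\le b/2$. The terms with $j\le j_0$ are bounded by \eqref{one}. Put $s_{j_0}=t_1$, $s_{j+1}=s_j+a_22^{-j}$ and $\gamma=\beta/(p-1)$. Starting from $m_{j_0}=1$, we construct nondecreasing numbers $m_j\in[1,2^j]$ such that
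\[
u\ge m_j\qquad\text{in }B(x,r_j)\times(s_j,t_2).
\]

Suppose that $m_j$ is given. Since $t_2-s_j\ge b/2$ and $\tau(r_{j+1},m_j)\le1$, estimate \eqref{one} yields $m_j^\gamma\omega_{j+1}\le C$. Hence, for a small fixed $c>0$, the number $d_j=c\,m_j^{1+\gamma}\omega_{j+1}$ satisfies
\begin{equation}\label{e5}
d_j\le m_j,\qquad d_j^{p-1}\le\tfrac12a_0\,m_j^q\,r_{j+1}^p\av{V}{x,r_{j+1}}.
\end{equation}
If $d_j<2^{-j}$, set $m_{j+1}=m_j$. In this case $\omega_{j+1}\le C2^{-j}$.

Otherwise $2^{-j}\le d_j\le2^j$, so that $\tau(r_{j+1},d_j)\le2^{-j}$. Let $h$ solve the Dirichlet problem in $B(x,r_j)$ with $h(s_j)=0$ and source $m_j^q\min\{V,k\}$. By comparison, $h$ is nondecreasing in time, and $h\le u-m_j$ up to time $t_2$. For large $k$, \eqref{e5} lets us apply Lemma \ref{L3} to $h$ on $B(x,r_{j+1})$ with height $d_j$. Thus $h\ge c_1d_j$ on this ball for all $t\ge s_{j+1}$. We may therefore take $m_{j+1}=m_j+c_1d_j\le2m_j$, and then
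\[
m_j^{-\gamma}-m_{j+1}^{-\gamma}\ge c\,d_jm_j^{-1-\gamma}\ge c\,\omega_{j+1}.
\]
The left-hand sides have sum at most $1$. Adding the two cases gives $\sum\omega_j\le C$.
\end{proof}

We use the adjacent dyadic systems of Hyt\"onen and Kairema \cite[Theorem 4.1]{HyK}. For every sufficiently small $\delta>0$ there are finitely many systems of Borel sets, called cubes, with the following properties. In each system, the cubes of generation $k\in\mathbb Z$ partition $M$ and refine those of generation $k-1$. A cube $Q$ of generation $k$ lies in a ball $B_Q$ of radius $r_Q=c'\delta^k$ and contains $c''B_Q$, where $c',c''$ are absolute constants. Every ball of radius $\rho$ lies in a cube $Q$ of one of the systems, with $r_Q\approx\rho$. The last constants and the number of systems depend only on $\delta$, $n$ and $C_0$.

Write $v_Q=\mu(B_Q)$. If $Q'$ is a descendant of $Q$, then $v_Q\le C(r_Q/r_{Q'})^nv_{Q'}$, with $C$ independent of $\delta$. Since $p+n(p-2)>0$, we can fix $\delta$ so that, when $p\le2$,
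\begin{equation}\label{sparse}
\Big(\frac{r_Q}{r_{Q'}}\Big)^p\Big(\frac{v_{Q'}}{v_Q}\Big)^{2-p}\ge\frac{a_2}{a_0}\qquad\text{for every proper descendant }Q'\text{ of }Q.
\end{equation}
Below, $Q'\subset Q$ means that $Q'$ is $Q$ or one of its descendants. We write $\nu(Q)=\int_Qu_0$ and $V(Q)=\int_QV$.

\begin{lemma}\label{L5}
Let $P$ be a cube with $18B_P\subset\Omega$. Then
\[
\sum_{Q\subset P}r_Q^p\,V(Q)\Big(\frac{\nu(Q)}{v_Q}\Big)^{1+\beta}\le C\nu(P).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. A height and a time for each cube.} Call $Q\subset P$ \emph{active} if $\nu(Q)>0$ and $V(Q)>0$. Only active cubes contribute to the sum. Let
\[
m(Q,T)=\nu(Q)+\int_0^T\!\!\int_QVu^q ,
\]
and call $\lambda>0$ \emph{admissible} for $Q$ if $m(Q,a_0\tau(r_Q,\lambda))\ge\lambda v_Q$. For an active cube, all small $\lambda$ are admissible. If $\lambda$ is admissible, Lemma \ref{L3} and \eqref{one} give $\lambda^\beta r_Q^pV(Q)\le Cv_Q$. So the admissible values are bounded, and we can choose an admissible $\lambda_Q$ such that no $\lambda\ge2\lambda_Q$ is admissible. Put
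\[
\tau_Q=\tau(r_Q,\lambda_Q),\qquad g_Q=\tau_Q\lambda_Q^qV(Q)=r_Q^p\lambda_Q^{1+\beta}V(Q),
\]
and put $g_Q=0$ if $Q$ is not active. We have just seen that
\begin{equation}\label{e6}
g_Q\le C\lambda_Qv_Q .
\end{equation}

By Lemma \ref{L3}, $u\ge c_1\lambda_Q$ in $Q\times I_Q$, where $I_Q\subset(a_0\tau_Q,a_2\tau_Q)$ and $|I_Q|\ge a_1\tau_Q$. We claim that
\begin{equation}\label{e7}
\sum_{Q\text{ active}}\lambda_Q^q\,\mathbf 1_{Q\times I_Q}\le Cu^q\qquad\text{a.e.}
\end{equation}
Indeed, at a point $(y,t)$ at most one cube of each generation contributes, and it has $\tau_Q\approx t$. If $p=2$, only a bounded number of generations can occur. If $p\ne2$, then $\lambda_Q\approx(r_Q^p/t)^{1/(p-2)}$ varies geometrically with the generation. In both cases the sum is bounded by a multiple of its largest term.

\emph{Step 2. The accumulated mass.} Let $S(Q)=\nu(Q)+\sum_{Q'\subset Q}g_{Q'}$. If $Q$ is not active, then $S(Q)=\nu(Q)$. We show that, if $Q$ is active,
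\begin{equation}\label{e8}
S(Q)\le C\lambda_Qv_Q .
\end{equation}
Let $T=a_0\tau(r_Q,2\lambda_Q)$. Call an active $Q'\subset Q$ \emph{early} if $a_2\tau_{Q'}\le T$, and \emph{late} otherwise. By \eqref{e7}, and because $2\lambda_Q$ is not admissible,
\[
\nu(Q)+\sum_{Q'\text{ early}}g_{Q'}\le Cm(Q,T)\le2C\lambda_Qv_Q .
\]
In view of \eqref{e6}, it remains to bound the sum over the late cubes by $Cg_Q$.

If $p>2$, a late cube has $r_{Q'}\le r_Q$ and $\tau_{Q'}\ge c\tau_Q$, whence $\lambda_{Q'}\le C\lambda_Q$. Therefore
\[
\sum_{Q'\text{ late}}g_{Q'}\le C\lambda_Q^{1+\beta}\sum_{Q'\subset Q}r_{Q'}^pV(Q')\le Cg_Q .
\]
If $p\le2$, we show that every active proper descendant $Q'$ is early. Let $\lambda=\lambda_{Q'}v_{Q'}/v_Q$. By \eqref{sparse}, $a_0\tau(r_Q,\lambda)\ge a_2\tau_{Q'}\ge a_0\tau_{Q'}$. Hence
\[
m(Q,a_0\tau(r_Q,\lambda))\ge m(Q',a_0\tau_{Q'})\ge\lambda_{Q'}v_{Q'}=\lambda v_Q .
\]
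So $\lambda$ is admissible for $Q$, and $\lambda<2\lambda_Q$. As $\tau(r_Q,\cdot)$ is nondecreasing, $a_2\tau_{Q'}\le T$. This proves \eqref{e8}.

\emph{Step 3. Convexity.} Let $\Phi(Q)=\nu(Q)^{1+\beta}S(Q)^{-\beta}$, with $\Phi(Q)=0$ if $\nu(Q)=0$. Then $0\le\Phi(Q)\le\nu(Q)$. Summing over the children $Q'$ of $Q$, we have $\sum\nu(Q')=\nu(Q)$ and $\sum S(Q')=S(Q)-g_Q$. If $\nu(Q)>0$, H\"older's inequality and the convexity of $s\mapsto s^{-\beta}$ give
\[
\sum\Phi(Q')\ge\frac{\nu(Q)^{1+\beta}}{(S(Q)-g_Q)^{\beta}}\ge\Phi(Q)+\beta g_Q\Big(\frac{\nu(Q)}{S(Q)}\Big)^{1+\beta}.
\]
Insert \eqref{e8} and the definition of $g_Q$. The unknown height $\lambda_Q$ cancels, and we obtain, for every $Q\subset P$,
\[
\sum\Phi(Q')-\Phi(Q)\ge c\,r_Q^pV(Q)\Big(\frac{\nu(Q)}{v_Q}\Big)^{1+\beta}.
\]
Now sum over all generations below $P$. The left-hand side telescopes, and the sum of $\Phi$ over any one generation is at most $\nu(P)$.
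\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $B(x,Lr)\subset\Omega$, with $L$ large. If $\lambda=\av{u_0}{x,r}>0$, Lemma \ref{L3} gives $u\ge c_1\lambda$ in $B(x,2r)\times I$ with $|I|\ge c\,\tau(r,c_1\lambda)$. Then (HP1) follows from \eqref{all}.

For (HP2), replace $u_0$ by $u_0\mathbf 1_{B(x,2r)}$. The function $u$ still solves \eqref{ineq}, and the left-hand side of (HP2) is unchanged. For $y\in B(x,r)$ and $\rho\le r$, the ball $B(y,\rho)$ lies in a cube $Q$ with $r_Q\approx\rho$, and then $\av{u_0}{y,\rho}\le C\nu(Q)/v_Q$. So the left-hand side of (HP2) is at most
\[
C\sum_{r_Q\le Cr}r_Q^pV(Q)\Big(\frac{\nu(Q)}{v_Q}\Big)^{1+\beta},
\]
where the sum runs over all the systems. In each system, the cubes with $\nu(Q)>0$ in this sum descend from disjoint cubes $P$ that meet $B(x,2r)$ and have $r_P\approx r$. If $L$ is large enough, Lemma \ref{L5} applies to each $P$, and bounds the sum by $C\int_{B(x,2r)}u_0$.
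\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We may assume that $u_0\not\equiv0$. Let $\KK(V,u_0)\le\eps$, and define
\[
\MM_r(x)=\sup_{R\ge r}\av{u_0}{x,R},\qquad T_x(r)=\tau(r,\MM_r(x)).
\]
Since $V\not\equiv0$, $\W^RV(x)$ is bounded below for large $R$. So $0<\MM_r(x)<\infty$ by (HP1). By (VD), for $r\le R$ and $d(x,y)\le r$,
\begin{equation}\label{max}
\MM_R(x)\le\MM_r(x)\le C(R/r)^n\MM_R(x),\qquad\MM_r(y)\approx\MM_r(x).
\end{equation}
Condition (HP1) and the monotonicity of $\W^r$ in $r$ give
\begin{equation}\label{HPM}
\MM_r(x)^\beta\big(\W^rV(x)\big)^{p-1}\le\eps,\qquad\MM_r(x)^\beta r^p\av{V}{x,r}\le C\eps ;
\end{equation}
the second inequality follows from the first at radius $2r$. Let $\alpha_1\le\alpha_2$ be the two positive numbers $p$ and $p+n(p-2)$. By \eqref{max},
\begin{equation}\label{Tx}
c(R/r)^{\alpha_1}\le T_x(R)/T_x(r)\le C(R/r)^{\alpha_2}\qquad(r\le R).
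\end{equation}
For $t>0$, let $\rho(x,t)$ be the least number $2^j$, $j\in\mathbb Z$, such that $T_x(2^j)\ge t$. Our majorant is
\[
H(x,t):=\MM_{\rho(x,t)}(x).
\]
From \eqref{max} and \eqref{Tx} we get
\begin{gather}
t\le\tau(\rho(x,t),H(x,t))\le Ct,\label{H1}\\
H(y,s)\approx H(x,t)\qquad\text{if }d(x,y)\le\rho(x,t)\text{ and }t/2\le s\le2t.\label{H2}
\end{gather}
In particular, $H$ is locally bounded in $M\times(0,\infty)$.

\begin{lemma}\label{L6}
If $r\ge\rho(x,t)$, then $\displaystyle\int_0^t\fint_{B(x,r)}VH^q\le C\eps H(x,t)$.
\end{lemma}

\begin{proof}
For $y\in B(x,r)$ we have $T_y(r)\approx T_x(r)\ge ct$. By \eqref{Tx} there is a power of two $R\in[r,Cr]$ such that $\rho(y,s)\le R$ for all such $y$ and all $s\le t$. If $\rho(y,s)=2^j$, then $s\le T_y(2^j)$. Since $q+2-p=1+\beta$, it follows that
\[
\int_0^tH(y,s)^qds\le\sum_{2^j\le R}2^{jp}\MM_{2^j}(y)^{1+\beta}.
\]
By (VD), $\MM_{2^j}(y)^{1+\beta}\le\MM_R(y)^{1+\beta}+C\sum_{2^j\le2^i\le R}\av{u_0}{y,2^i}^{1+\beta}$. Interchanging the sums and using \eqref{max}, we obtain
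\[
\int_0^tH(y,s)^qds\le Cr^p\MM_r(x)^{1+\beta}+C\int_0^{2R}\av{u_0}{y,\rho}^{1+\beta}\rho^{p-1}d\rho .
\]
Multiply by $V(y)$ and average over $B(x,r)$. The first term gives at most $C\eps\MM_r(x)$, by \eqref{HPM}. The second gives at most $C\eps\av{u_0}{x,6R}\le C\eps\MM_r(x)$, by (HP2) on $B(x,2R)$. Finally, $\MM_r(x)\le H(x,t)$.
\end{proof}

\begin{lemma}\label{L7}
There exist $\Lambda\ge1$ and $\eps_0>0$ such that the following holds if $\eps\le\eps_0$. Let $h$ solve the Dirichlet problem in some ball, with bounded data $0\le h(0)\le u_0$ and $0\le g\le V(\Lambda H)^q$, and extend $h$ and $g$ by zero. Then $h\le\Lambda H$ a.e. Moreover, for all $x\in M$ and $t>0$,
\begin{equation}\label{e9}
\sup_{0\le s\le t}\av{h(s)}{x,r}\le CH(x,t)\qquad(r\ge\rho(x,t)).
\end{equation}
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\Lambda$ or $\eps$. We shall choose $\Lambda$ first and $\eps_0$ afterwards. Fix $(x,t)$, and write $\rho=\rho(x,t)$ and $H_0=H(x,t)$. If $C\eps\Lambda^q\le1$, Lemma \ref{L6} gives
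\begin{equation}\label{e10}
\av{h(0)}{x,r}+\int_0^t\fint_{B(x,r)}g\le2H_0\qquad(r\ge\rho).
\end{equation}

\emph{Step 1. Averages.} Let $D=2^nC_0$ and $A=8D$. For $L_1\ge1$, put
\[
\Psi(s)=\sup_{r\ge L_1\rho}\av{h(s)}{x,r}.
\]
This function is continuous, because $h\in C([0,\infty);L^1(M))$, and $\Psi(0)\le H_0$. Suppose that $\Psi\le AH_0$ on $[0,s]$, where $s\le t$. Let $r\ge L_1\rho$, and normalize the ball $B(x,2r)$ and the height $AH_0$. By \eqref{H1}, the interval $[0,s]$ then has length at most $A^{p-2}L_1^{-p}$, which is at most $1$ for large $L_1$. Apply Lemma \ref{L1}, \eqref{mass} and \eqref{e10}, and scale back. We find
\[
\av{h(s)}{x,r}\le2DH_0+CAH_0\big(A^{p-2}L_1^{-p}\big)^\eta\le\tfrac12AH_0 ,
\]
where the last inequality fixes $L_1$. By continuity, $\Psi\le AH_0$ on all of $[0,t]$. With (VD), this proves \eqref{e9}.

\emph{Step 2. The pointwise bound.} For $\vartheta\in(0,\frac12)$, \eqref{e9} and (VD) give $\av{h(s)}{x,\vartheta\rho}\le\lambda:=C\vartheta^{-n}H_0$ for all $s\le t$. By \eqref{H1}, $\tau(\vartheta\rho,\lambda)\le C\vartheta^{p+n(p-2)}t$. Fix $\vartheta$ so that this is at most $t/2$. By \eqref{H2}, in $B(x,\rho)\times[t/2,t]$ we have $g\le f:=(C\Lambda H_0)^qV$. By \eqref{HPM},
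\[
\W^{2\vartheta\rho}f(x)\le(C\Lambda H_0)^{\frac q{p-1}}\,\W^\rho V(x)\le C(\Lambda^q\eps)^{\frac1{p-1}}H_0 .
\]
Define $\Lambda=\max\{1,C_*\lambda/H_0\}$, which is a fixed constant. Then take $\eps_0$ so small that \eqref{e10} holds and $\W^{2\vartheta\rho}f(x)\le c_*\lambda$. Lemma \ref{L2} gives $h(x,t)\le\Lambda H_0$ whenever $x$ is a Lebesgue point of $h(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\eps=\eps_0$ and $h_0\equiv0$. For $k\ge1$, let $h_k$ solve the Dirichlet problem in $B(o,k)$ with datum $\min\{u_0,k\}$ and source $g_k=\min\{Vh_{k-1}^q,k\}$, and extend it by zero. By comparison and induction, the sequence $h_k$ is nondecreasing. By Lemma \ref{L7} and induction, $h_k\le\Lambda H$. Let $u=\lim h_k$. Then $u$ is locally bounded in $M\times(0,\infty)$, and $g_k\uparrow Vu^q$. By Lemma \ref{L6}, $Vu^q\in L^1_{loc}(M\times[0,\infty))$.

Let $0\le\varphi\in C_c^\infty(M\times(0,\infty))$ and $F_k=|\nabla h_k|^{p-2}\nabla h_k$. Testing with $h_k\varphi^p$ shows that $\nabla h_k$ is bounded in $L^p_{loc}(M\times(0,\infty))$. Test the difference of the equations for $h_j$ and $h_k$ with $(h_j-h_k)\varphi$. For large $j\ge k$,
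\begin{multline*}
\iint(F_j-F_k)\cdot\nabla(h_j-h_k)\,\varphi\\
\le\iint(h_j-h_k)\Big(\tfrac12(h_j-h_k)|\partial_t\varphi|+|F_j-F_k||\nabla\varphi|+(g_j-g_k)\varphi\Big).
\end{multline*}
The right-hand side tends to zero as $j,k\to\infty$. By strict monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$, the gradients converge locally in measure. Hence $F_k\to|\nabla u|^{p-2}\nabla u$ in $L^1_{loc}$, and $\LL u=Vu^q$.

It remains to check the initial condition. Let $0\le\zeta\in C_c^\infty(M)$. By \eqref{e9}, Lemma \ref{L1} applies to $h_k$ on $B\times[0,1]$ for any fixed ball $B$, uniformly in $k$. Testing with $\zeta$ and letting $k\to\infty$, we obtain
\[
\int u(t)\zeta\le\int u_0\zeta+C_\zeta t^\eta+\int_0^t\!\!\int Vu^q\zeta\qquad(0<t\le1),
\]
with $C_\zeta$ independent of $t$. On the other hand, $u\ge h_k$ and $h_k(t)\to\min\{u_0,k\}$ in $L^1(B(o,k))$ as $t\to0^+$, for every $k$. So $\int(u_0-u(t))_+\zeta\to0$. Together, these facts give $\int|u(t)-u_0|\zeta\to0$.
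\end{proof}

\section{Proof of Theorem \ref{T3} and of Corollary \ref{C2}}\label{S6}

In this section the constants may also depend on $V$, $o$ and the data.

\begin{proof}[Proof of Theorem \ref{T3}]
Clearly (b) implies (a).

Assume (a). Choose a Lebesgue time $t_1>0$ and $R_0\ge1$ such that $u_1=u(t_1)\mathbf 1_{B(o,R_0)}$ has positive, finite integral. Then $u(\cdot,t_1+\cdot)$ solves \eqref{ineq} with datum $u_1$. Here the datum is attained in the required sense because $t\mapsto\int u(t)\zeta$ is the sum of a continuous function and a nondecreasing one. By Theorem \ref{T1}, $\KK(V,u_1)<\infty$. For $\rho\ge2R_0$ and $y\in B(o,\rho/2)$, we have $\av{u_1}{y,\rho}\ge c/v(\rho)$. So (HP1) gives \eqref{F2}. Letting $r\to\infty$ in (HP2) with $x=o$ gives
\[
\int_{2R_0}^\infty\frac{\rho^{p-1}}{v(\rho)^{1+\beta}}\Big(\int_{B(o,\rho/2)}V\Big)d\rho<\infty ,
\]
which is \eqref{F1}, by (VD).

Assume (c). Let $B_0=B(o,R_0)$ with $R_0\ge1$, and $u_1=\mathbf 1_{B_0}$. We show that $\KK(V,u_1)<\infty$. By (VD),
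\begin{equation}\label{e11}
\av{u_1}{y,\rho}\le\frac{C}{v(\rho+R_0)}\,\mathbf 1_{\{|y|<\rho+R_0\}} .
\end{equation}
Hence (HP1) follows from \eqref{F2}. In (HP2) we may assume that $B(x,2r)$ meets $B_0$, since otherwise the left-hand side vanishes. Moving from a point of the intersection along a minimizing geodesic towards $o$, we see that $B_0\cap B(x,3r)$ contains a ball of radius $\frac12\min\{r,1\}$. If $r\le1$, then $\int_{B(x,3r)}u_1\ge c\mu(B(x,r))$, while the left-hand side of (HP2) is at most
\[
r^p\int_{B(x,r)}V\le C\big(\W^{2r}V(x)\big)^{p-1}\mu(B(x,r))\le C\mu(B(x,r)),
\]
by \eqref{F2}. If $r\ge1$, then $\int_{B(x,3r)}u_1\ge c$, while by \eqref{e11} and \eqref{F1} the left-hand side is at most
\[
C\int_0^\infty\frac{\rho^{p-1}}{v(\rho+R_0)^{1+\beta}}\Big(\int_{B(o,\rho+R_0)}V\Big)d\rho<\infty .
\]
Thus $\KK(V,u_1)<\infty$, and Theorem \ref{T2} provides a solution with datum $\eps_1u_1$ for some $\eps_1>0$. If $u_0\ge0$ is bounded and supported in $B_0$, this solution also solves \eqref{ineq} with a small multiple of $u_0$ as datum. So $\KK(V,u_0)<\infty$ by Theorem \ref{T1}, and (b) follows from Theorem \ref{T2}.
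\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We must show that \eqref{F1} implies \eqref{F2}. By \eqref{F1} and (VD), $s^p\av{V}{o,s}\le Cv(s)^\beta$ for $s\ge1$. Let $r\ge1$, $x\in B(o,r)$, $\rho\le r$ and $R=1+|x|\le2r$.

If $\rho\le R/2$, then $1+|y|\approx R$ on $B(x,\rho)$, so that $V\le CR^{-p}v(R)^\beta$ there. Hence
\[
\rho^p\av{V}{x,\rho}\le C(\rho/R)^pv(r)^\beta .
\]
If $\rho>R/2$, then $B(x,\rho)\subset B(o,3\rho)$. Since $M$ is connected and noncompact, (VD) implies the reverse doubling inequality $v(\rho)\le C(\rho/r)^{n'}v(r)$ for some $n'>0$. Hence
\[
\rho^p\av{V}{x,\rho}\le Cv(3\rho)^\beta\le C(\rho/r)^{n'\beta}v(r)^\beta .
\]
Raising these bounds to the power $1/(p-1)$ and integrating against $d\rho/\rho$ gives \eqref{F2}.
\end{proof}

\end{document}
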